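\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[A sharp persistence criterion for central force problems]{Periodic perturbations of central force problems: a sharp persistence criterion and a Bertrand-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\tau$-periodic solutions of
\[
\ddot x=V'(|x|)\frac{x}{|x|}+\varepsilon\,\nabla_xU(t,x),\qquad x\in\R^2\setminus\{0\},
\]
near a torus of non-circular $\tau$-periodic solutions of the unperturbed problem. Three such solutions are known to exist when the Jacobian $\D$ of the radial period and the apsidal angle is nonzero on the torus. For an arbitrary $C^2$ potential, we replace this hypothesis by a degree condition which is necessary and sufficient for persistence under all forces that are small in $L^1$ in time. The number three is optimal. We then prove that, up to constants, the only analytic potentials for which $\D$ vanishes on an open set are $\kappa/r$ and $-\kappa r^2+\lambda/r^2$. For these potentials no torus persists. For every other analytic potential the persistent tori are dense.
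\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the periodic problem for the planar system
\begin{equation}\label{eq-main}
\ddot x=V'(|x|)\frac{x}{|x|}+\varepsilon\,\nabla_xU(t,x),\qquad x\in\R^2\setminus\{0\}.
\end{equation}
Here $V\colon(0,+\infty)\to\R$ is of class $C^2$, and $U$ is \emph{admissible}: it is $\tau$-periodic in $t$, and $U$ and $\nabla_xU$ are continuous. For $\varepsilon=0$, the time-translations and rotations of a non-circular, non-rectilinear $\tau$-periodic solution form a two-dimensional torus. We ask which of these tori leave $\tau$-periodic solutions behind when the perturbation is switched on.

Bifurcation from circular solutions was treated variationally in \cite{AC}, by means of the abstract theorem of \cite{ACE}. Non-circular solutions belong instead to the theory of resonant tori of integrable systems; see \cite{BK}, and \cite{FGG}, which relies on the Poincar\'e--Birkhoff theorem of \cite{FU}. In this framework, Boscaggin, Dambrosio and Feltrin \cite[Theorem~3.1]{BDF} proved that at least three $\tau$-periodic solutions bifurcate from a torus on which
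\begin{equation}\label{eq-D}
\D:=\partial_HT\,\partial_L\Theta-\partial_LT\,\partial_H\Theta\neq0,
\end{equation}
where $T$ is the radial period, $\Theta$ the apsidal angle, $H$ the energy and $L$ the angular momentum. This is the Kolmogorov non-degeneracy condition. They verified it for the Levi-Civita potential, for the homogeneous potentials other than the Keplerian and harmonic ones, and on part of the domain for the Lennard-Jones potential. The same hypothesis gives bifurcation in three-dimensional space \cite{BFP}. The twist conditions of \cite{FGG} allow certain degenerate tori, but they are only sufficient conditions.

Two questions remain: what is the exact condition for persistence, and for which potentials can it be met? To answer the first, let $c^*=(H^*,L^*)$ correspond to the given torus and set
\[
F(c)=\bigl(T(c)-T(c^*),\,\Theta(c)-\Theta(c^*)\bigr),\qquad c=(H,L).
\]
We call $c^*$ \emph{essential} if each of its neighbourhoods contains the closure of a bounded open set $G$ with $F\ne0$ on $\partial G$ and $\deg(F,G,0)\neq0$. Condition \eqref{eq-D} implies this. Our main result is the following (the precise statement is Theorem~\ref{th-main}).

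\begin{theorem}\label{th-intro1}
Every sufficiently small admissible perturbation has a $\tau$-periodic solution near the torus if and only if $c^*$ is essential. In that case it has at least three.
\end{theorem}

Smallness refers to $\int_0^\tau\max_x|\varepsilon\nabla_xU|\,dt$, so the existence statement contains the theorem of \cite{BDF}. If $F'(c^*)\neq0$, the converse holds in a stronger form: an inessential torus is destroyed by one fixed smooth radial potential $U(|x|)$, for all small $\varepsilon>0$. If $F'(c^*)=0$, the destroying forces that we construct are small only in the integral sense, and we do not know whether they can always be taken uniformly small. In Section~\ref{sec-4} we exhibit degenerate tori of both kinds, and we show that three cannot be replaced by four.

The existence part follows the classical cup-length scheme \cite{CZ,Ch}, applied to Gromoll--Meyer pairs \cite{GM}. Degree conditions on the frequency map also appear in KAM theory, see for instance \cite{DLZ}. For the converse we must remove solutions by changing only the potential. We use three impulses and a result on the removal of critical points in the plane, proved in Appendix~\ref{app}. For an isolated singularity of an analytic function of two variables, the corresponding removal theorem is due to Gusein-Zade \cite{GZ}.

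The second question is answered in Section~\ref{sec-5}. We call $V$ \emph{exceptional} if, up to an additive constant,
\[
V(r)=\frac{\kappa}{r}\qquad\text{or}\qquad V(r)=-\kappa r^2+\frac{\lambda}{r^2},\qquad \kappa>0,\ \lambda\in\R.
\]

\begin{theorem}\label{th-intro2}
Let $V$ be real analytic.
\begin{itemize}
\item[(a)] If $V$ is exceptional, then $\D\equiv0$ and no torus persists.
\item[(b)] Otherwise, \eqref{eq-D} holds on an open, dense set of tori of full measure. Moreover, for every $\tau>0$, the tori that are filled by $\ell\tau$-periodic solutions for some $\ell\in\mathbb N$, and from which three such solutions bifurcate for every admissible $U$, are dense among all tori.
\end{itemize}
\end{theorem}

Part (b) covers, for example, the Lennard-Jones, Yukawa and Morse potentials, with no restriction on their parameters. The closest earlier result is by Bambusi, Fus\`e and Sansottera \cite{BFS}. They treat the \emph{isoenergetic} determinant and show, using computer algebra, that it vanishes identically only for the two potentials of Bertrand's theorem; see also \cite{FK}. We follow their strategy of comparing two orders of the normal form at circular orbits and treating separatrices apart. The determinant is different here, and so is the list of exceptions, and the calculation can be checked by hand. The condition that $\D\ne0$ almost everywhere is also the hypothesis of the phase mixing theorem of Rioseco and Sarbach \cite{RS}, who examine it for specific potentials.

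\section{Preliminaries on the unperturbed problem}\label{sec-2}

\subsection{Invariant tori and time-maps}

We identify $\R^2$ with $\mathbb C$ and write $x=re^{i\vartheta}$. For $\varepsilon=0$, the quantities $H=\frac12|\dot x|^2-V(r)$ and $L=r^2\dot\vartheta$ are conserved, and
\[
\tfrac12\dot r^2+W(r;L)=H,\qquad W(r;L)=\frac{L^2}{2r^2}-V(r).
\]
We take $L>0$, the case $L<0$ being symmetric. A \emph{torus} is the set of solutions with a given $c=(H,L)$ whose radius oscillates between two consecutive zeros $r_-<r_+$ of $H-W$, both simple. Every non-circular periodic solution with $L>0$ belongs to a torus. We allow $W$ to have several critical points in $(r_-,r_+)$. Nearby tori are parametrized by $c$, and also by $(r_-,r_+)$, since $W'(r_\pm)\,dr_\pm=dH-Lr_\pm^{-2}\,dL$. We set
\begin{equation}\label{eq-TTheta}
T=\sqrt2\int_{r_-}^{r_+}\frac{dr}{\sqrt{H-W}},\qquad
\Theta=\sqrt2\,L\int_{r_-}^{r_+}\frac{dr}{r^2\sqrt{H-W}}.
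\end{equation}
These functions are of class $C^1$ by the implicit function theorem (cf.\ \cite[Appendix~A]{BDF}), and they are smooth or analytic when $V$ is. The area $\mathcal A=2\sqrt2\int_{r_-}^{r_+}\sqrt{H-W}\,dr$ satisfies
\begin{equation}\label{eq-area}
\partial_H\mathcal A=T,\qquad\partial_L\mathcal A=-\Theta.
\end{equation}
Let $x_c$ be the solution on the torus $c$ with $x_c(0)=r_-$. Then $x_c(-t)=\overline{x_c(t)}$ and $x_c(t+T)=e^{i\Theta}x_c(t)$.

Until the end of Section~\ref{sec-4} we fix a torus $c^*$ of $\tau$-periodic solutions. Writing $T^*=T(c^*)$, $\Theta^*=\Theta(c^*)$ and $x^*=x_{c^*}$, this means that $\tau=nT^*$ and $n\Theta^*=2\pi k$ for some positive integers $n,k$. We put
\[
\M=\{e^{i\phi}x^*(\cdot+s)\colon s,\phi\in\R\}.
\]
The unperturbed $\tau$-periodic solutions near $\M$ are those on the nearby tori with $F(c)=0$.

\subsection{The action functional}\label{sec-2.2}

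Let
\[
X=\Bigl\{\xi\in H^1(\R/\tau\Z;\mathbb C)\colon\int_0^\tau\langle\xi,\dot x^*\rangle\,dt=\int_0^\tau\langle\xi,ix^*\rangle\,dt=0\Bigr\},
\]
and, for $\xi\in X$ near $x^*$, let $f(\xi)=\int_0^\tau\bigl(\frac12|\dot\xi|^2+V(|\xi|)\bigr)dt$. The functional $f$ is of class $C^2$, and $\nabla f$ is a compact perturbation of the identity of $X$. For $c$ near $c^*$ define
\[
\xi_c(t)=e^{i\beta t}x_c(\alpha t),\qquad \alpha=\frac{T(c)}{T^*},\quad\beta=\frac{\Theta^*-\Theta(c)}{T^*}.
\]
This function is $\tau$-periodic, and it belongs to $X$ because $\xi_c(-t)=\overline{\xi_c(t)}$. The map $c\mapsto\xi_c$ is a $C^1$ immersion, since $|\xi_c(0)|=r_-$ and $|\xi_c(T^*/2)|=r_+$. Let $Y$ be a closed complement in $X$ of its tangent plane at $c^*$. Then $(c,\zeta)\mapsto\xi_c+\zeta$, with $\zeta\in Y$, is a chart of $X$ near $x^*$.

\begin{lemma}\label{lem-degree}
Let $G$ be an open subset of a sufficiently small neighbourhood of $c^*$, with $F\neq0$ on $\partial G$. For small $\varrho>0$, put $\OO=\{\xi_c+\zeta\colon c\in G,\ \|\zeta\|<\varrho\}$. Then the critical points of $f$ in $\overline\OO$ are the $x_c$ with $c\in G$ and $F(c)=0$, their values form a null set, and
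\[
\deg(\nabla f,\OO,0)=\pm\deg(F,G,0).
\]
If $\D(c^*)\neq0$, then $x^*$ is a non-degenerate critical point of $f$.
\end{lemma}

\begin{proof}
Write $\nabla V$ for the gradient of $x\mapsto V(|x|)$. Since $(\partial_t-i\beta)^2\xi_c=\alpha^2\nabla V(\xi_c)$, we have
\[
-\ddot\xi_c+\nabla V(\xi_c)=(\alpha^{-2}-1)\ddot\xi_c-\alpha^{-2}\beta(2i\dot\xi_c+\beta\xi_c)=A(c)F(c),
\]
where the linear maps $A(c)\colon\R^2\to L^2$ depend continuously on $c$ and
\[
A(c^*)(u,v)=\frac{2}{T^*}(-u\ddot x^*+v\,i\dot x^*).
\]
For $w\in L^2$, let $\Pi w\in X$ represent the functional $\int_0^\tau\langle w,\cdot\rangle\,dt$ on $X$. Then
\begin{equation}\label{eq-factor}
\nabla f(\xi_c+\zeta)=M(c,\zeta)\bigl(F(c),\zeta\bigr),
\end{equation}
where $M(c,\zeta)\colon\R^2\times Y\to X$ is given by
\[
M(c,\zeta)(z,\zeta')=\Pi A(c)z+\int_0^1\nabla^2f(\xi_c+s\zeta)\zeta'\,ds.
\]
These operators depend continuously on $(c,\zeta)$ and are Fredholm of index zero. We claim that $M(c^*,0)$ is injective.

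Let $((u,v),\zeta)$ be in its kernel, and put $\mathcal L=-\partial_t^2+\nabla^2V(x^*)$. Then $\mathcal L\zeta+A(c^*)(u,v)$ is a linear combination of $\dot x^*$ and $ix^*$. It is also $L^2$-orthogonal to both of them, so it vanishes. Since $\mathcal L(t\dot x^*)=-2\ddot x^*$ and $\mathcal L(t\,ix^*)=-2i\dot x^*$, the function $\zeta+\frac t{T^*}(u\dot x^*-v\,ix^*)$ solves the linearized equation. Every solution of that equation has the form $\partial_cx_c\,\gamma+\mu_1\dot x^*+\mu_2\,ix^*$, with $\gamma\in\R^2$ and the derivative taken at $c^*$. Moreover,
\[
\partial_cx_c\,\gamma=\partial_c\xi_c\,\gamma-\frac t{T^*}\bigl((dT\,\gamma)\,\dot x^*-(d\Theta\,\gamma)\,ix^*\bigr).
\]
Comparing the periodic terms and the terms that grow with $t$, we obtain
\[
(u,v)=-F'(c^*)\gamma,\qquad\zeta-\partial_c\xi_c\,\gamma=\mu_1\dot x^*+\mu_2\,ix^*.
\]
In the second identity the left side is in $X$ and the right side is $L^2$-orthogonal to $X$, so both vanish. The choice of $Y$ gives $\zeta=0$ and $\gamma=0$, and the claim follows.

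Thus $M$ is invertible near $(c^*,0)$. Formula \eqref{eq-factor} now identifies the critical points and gives the last assertion. The linear homotopy from $M(c,\zeta)$ to $M(c^*,0)$ gives the formula for the degree. Finally, if $F(c)=0$ then $f(x_c)=n\mathcal A(c)+2\pi kL-\tau H$, and by \eqref{eq-area} the point $c$ is critical for the right side. This is a $C^2$ function of two variables, so Sard's theorem applies.
\end{proof}

\section{The main result}\label{sec-3}

Fix a compact annulus $\mathcal R\subset\R^2\setminus\{0\}$ containing $\{r_-(c^*)\le|x|\le r_+(c^*)\}$ in its interior. For admissible $U$ set
\[
\|U\|=\int_0^\tau\max_{x\in\mathcal R}|\nabla_xU(t,x)|\,dt.
\]
We absorb $\varepsilon$ into $U$ and consider
\begin{equation}\label{eq-U}
\ddot x=V'(|x|)\frac{x}{|x|}+\nabla_xU(t,x).
\end{equation}
A $\tau$-periodic function $x$ is \emph{$\eta$-close} to $\M$ if $\|x-\hat x\|_\infty<\eta$ for some $\hat x\in\M$. If $x$ solves \eqref{eq-U} and $\eta$ is small, then $\dot x-\dot{\hat x}$ has mean zero, and so
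\begin{equation}\label{eq-C1}
\|\dot x-\dot{\hat x}\|_\infty\le\int_0^\tau|\ddot x-\ddot{\hat x}|\,dt=O(\eta+\|U\|).
\end{equation}
We say that the torus \emph{persists} if (i) below holds.

\begin{theorem}\label{th-main}
Let $V\in C^2$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $\eta>0$ there is $\delta>0$ such that, whenever $\|U\|<\delta$, system \eqref{eq-U} has a $\tau$-periodic solution $\eta$-close to $\M$.
\item[(ii)] The same holds with at least three such solutions.
\item[(iii)] The point $c^*$ is essential.
\end{itemize}
If moreover $F'(c^*)\neq0$ and (iii) fails, then there are $\eta>0$ and a smooth $U=U(|x|)$ such that, for all small $\varepsilon>0$, system \eqref{eq-main} has no $\tau$-periodic solution $\eta$-close to $\M$.
\end{theorem}

\begin{remark}
For analytic $V$, condition (iii) says exactly that $c^*$ is an isolated zero of $F$ with nonzero index. Indeed, if $c^*$ is not isolated, the zeros of $F$ in a small closed disc centred at $c^*$ form a connected set that reaches the boundary. All degrees inside the disc then vanish.
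\end{remark}

Clearly (ii) implies (i). We prove the other assertions in turn.

\subsection{Essential tori persist}

Assume (iii) and fix $\eta$. Choose $\OO$ as in Lemma~\ref{lem-degree}, with nonzero degree. We take it so close to $x^*$ that every $\xi\in\overline\OO$ has values in the interior of $\mathcal R$ and satisfies $\|\xi-x^*\|_\infty<\eta$. We also require that
\begin{equation}\label{eq-transv}
\text{the matrix of $L^2$ products of $(\dot\xi,i\xi)$ with $(\dot x^*,ix^*)$ is invertible.}
\end{equation}
Since $\nabla f$ is proper on $\overline\OO$, the critical set $C$ is compact, and the construction of Section~\ref{app-blocks} applies. By additivity of the degree, one of the blocks
\[
B=\{f\ge a,\ f+\nu\rho\le b\}\subset\OO
\]
carries a nonzero degree. The flow of $-\nabla f$ leaves $B$ only through $B^-=B\cap\{f=a\}$, so $(B,B^-)$ is a Gromoll--Meyer pair. By the Poincar\'e--Hopf formula \cite[Chapter~II, Section~3]{Ch}, the Euler characteristic of such a pair equals the Leray--Schauder degree of $\nabla f$ in $B$. (This is the Morse relation for a small non-degenerate perturbation of $f$ inside $B$.) Hence there is a nonzero class $\sigma\in H_*(B,B^-;\mathbb Q)$.

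Let $\T=\R/\tau\Z\times\R/2\pi\Z$, and define on $\T\times B$
\[
h(s,\phi,\xi)=\int_0^\tau U\bigl(t,e^{i\phi}\xi(t+s)\bigr)\,dt.
\]
This function is of class $C^1$, because $(s,\xi)\mapsto\xi(\cdot+s)$ is $C^1$ from $\R\times H^1$ to $L^2$. The map $\nabla_\xi h$ is compact. After subtracting a function of $t$ from $U$, we have $|h|+\|\nabla_\xi h\|=O(\|U\|)$.

Choose a smooth cutoff $\chi(\xi)$ with bounded gradient, equal to $1$ on a neighbourhood $N$ of $C\cap B$. We take it supported where $f-a$ and $b-f-\nu\rho$ are bounded below by a positive constant. Put $\Psi=f+\chi h$. If $\|U\|$ is small, then:
\begin{itemize}
\item $\Psi=f$ near $\T\times\partial B$, and $\{\Psi\le a\}=\T\times B^-$;
\item $\Psi$ satisfies the Palais--Smale condition on $\T\times B$;
\item all critical points of $\Psi$ lie in $\T\times N$.
\end{itemize}
A pseudo-gradient field for $\Psi$ can be taken equal to $(0,\nabla f)$ near $\T\times\partial B$. Therefore the deformation lemma holds in $\T\times B$ at all levels above $a$.

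Let $e_1,e_2$ be a basis of $H^1(\T;\mathbb Q)$. By the K\"unneth formula, the classes
\[
[\T]\times\sigma,\qquad([\T]\times\sigma)\frown e_1,\qquad([\T]\times\sigma)\frown(e_1\smile e_2)
\]
are nonzero in $H_*(\T\times B,\T\times B^-;\mathbb Q)$. We use the Lusternik--Schnirelmann theorem for subordinate classes \cite[Chapter~I, Section~3]{Ch}: the minimax values of such classes are critical values, and they are distinct if the critical points are isolated. So $\Psi$ has either three critical values or infinitely many critical points.

Let $(s,\phi,\xi)$ be a critical point. Criticality in $\xi$ means that
\[
-\ddot\xi+\nabla V(\xi)+e^{-i\phi}\nabla_xU(t-s,e^{i\phi}\xi)=\lambda_1\dot x^*+\lambda_2\,ix^*
\]
for some $\lambda_1,\lambda_2\in\R$. The $L^2$ products of the left side with $\dot\xi$ and $i\xi$ are $\partial_s\Psi=0$ and $\partial_\phi\Psi=0$. By \eqref{eq-transv}, $\lambda_1=\lambda_2=0$. Thus $x=e^{i\phi}\xi(\cdot+s)$ solves \eqref{eq-U}, is $\eta$-close to $\M$, and has action $\Psi(s,\phi,\xi)$. Again by \eqref{eq-transv}, the set of $(s,\phi)$ with $e^{-i\phi}x(\cdot-s)\in B$ is discrete, and being closed it is finite. In both alternatives we obtain at least three solutions, which proves (ii). \qed

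\subsection{Inessential tori can be destroyed}

Assume that (iii) fails. We use three impulses. The first two force a periodic solution through one of four prescribed points, and the third removes the solutions that remain. We rescale time so that $T^*=1$. Then $r^*=|x^*|$ is even and $1$-periodic, with $\dot r^*>0$ on $(0,1/2)$. Set
\[
t_0=0,\qquad t_1=1/8,\qquad R_1=r^*(1/8),\qquad R_2=r^*(5/8)>R_1.
\]
Let $x_1,\dots,x_4\in\M$ be the rotations of $x^*$ and of $x^*(\cdot+1/2)$ for which $q_j=x_j(t_1)$ is real. The points $q_j$ are $\pm R_1$ and $\pm R_2$.

\smallskip
\emph{Step 1: four functions of two variables.}
Conjugate points of a mechanical Lagrangian are isolated. We can therefore choose $t_2$ slightly larger than $t_1$ so that, along each $x_j$, the time $t_2$ is conjugate neither to $t_1$ nor to $t_1+\tau$, and the points $y_j=x_j(t_2)$ are distinct.

For $(y,q)$ near $(y_j,q_j)$ there are unique unperturbed arcs near $x_j$ going from $q_j$ to $y$ on $[t_1,t_2]$, and from $y$ to $q$ on $[t_2,t_1+\tau]$. Their actions $h_1(y)$ and $h_2(y,q)$ are of class $C^2$. The velocities of the two arcs at $t_2$ are $\nabla h_1$ and $-\nabla_yh_2$, and $\partial_q\nabla_yh_2$ is invertible. Put
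\[
S_j(y)=h_1(y)+h_2(y,q_j).
\]

Let $c(y)$ be the energy and angular momentum of the first arc. The map $y\mapsto c(y)$ is a local diffeomorphism, because the initial velocity is a local coordinate for $y$ and the radial velocity of $x_j$ at $t_1$ is nonzero. Prolong the first arc to a solution $x$. Then
\[
q':=x(t_1+\tau)=e^{in(\Theta-\Theta^*)}\,x\bigl(t_1-n(T-T^*)\bigr),
\]
with $T$ and $\Theta$ evaluated at $c(y)$. Hence $q'-q_j=B_1(y)F(c(y))$, where $B_1$ is continuous and $B_1(y_j)(u,v)=n(-u\,\dot x_j(t_1)+v\,iq_j)$ is invertible. Since $\nabla h_1(y)+\nabla_yh_2(y,q')=0$, we get
\[
\nabla S_j(y)=\nabla_yh_2(y,q_j)-\nabla_yh_2(y,q')=B_2(y)F(c(y)),
\]
with $B_2$ continuous and invertible.

As $c^*$ is not essential, there are closed discs $K_j$ centred at $y_j$ in which all degrees of $\nabla S_j$ vanish. We may assume that the doubled discs are disjoint. By Proposition~\ref{prop-remove}, for every $\epsilon_2>0$ there is a compactly supported $g_2\in C^1(\R^2)$ such that
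\begin{equation}\label{eq-g2}
|\nabla g_2|\le\epsilon_2,\qquad\nabla(S_j+g_2)\neq0\ \text{ on }K_j\quad(j=1,\dots,4).
\end{equation}

\smallskip
\emph{Step 2: the perturbation.}
Let $\gamma_0$ be smooth and nondecreasing, with $\gamma_0'>0$ exactly on $(r^*(1/32),r^*(15/32))$. Let $\gamma_1(r)=|r-R_1|-|r-R_2|-r$, whose slopes are successively $-1,1,-1$. Define
\[
g_0=\epsilon_0\gamma_0(r),\qquad g_1=\epsilon_1\bigl(\gamma_1(r)+|\vartheta|\bigr),\quad\vartheta\in[-\pi,\pi].
\]
We first fix a small $\eta$. We then take any $\epsilon_0\in(0,\eta)$, and choose $\epsilon_1/\epsilon_0$ and $\epsilon_2/\epsilon_1$ small. The constants implied by $O(\cdot)$ below do not depend on these choices.

Mollifying $\gamma_1$, $|\vartheta|$ and $g_2$ gives smooth approximations $g_{l,m}$ of $g_l$, $l=0,1,2$. With $\chi_m\geq0$ a smooth $\tau$-periodic approximate identity, set
\[
U_m(t,x)=\sum_{l=0}^2\chi_m(t-t_l)\,g_{l,m}(x).
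\]
Then $\|U_m\|=O(\epsilon_0)$. To disprove (i), it suffices to show that for large $m$ system \eqref{eq-U} with $U=U_m$ has no $\tau$-periodic solution $\eta$-close to $\M$.

Suppose the contrary. By \eqref{eq-C1}, a sequence of such solutions converges uniformly to a $\tau$-periodic function $x$. This limit solves the unperturbed equation away from the times $t_l+\tau\Z$. Its position and velocity are $O(\eta)$-close to those of some $e^{i\phi}x^*(\cdot+s)$. The jumps of $\dot x$ at $t_0,t_1,t_2$ are
\[
\nabla g_0(x(t_0)),\qquad\epsilon_1\Bigl(\mu+\frac{i\mu'}{r(t_1)}\Bigr)e^{i\vartheta(t_1)},\qquad\nabla g_2(x(t_2)),
\]
where $|\mu|,|\mu'|\le1$. Here $\mu=\gamma_1'(r(t_1))$ unless $r(t_1)\in\{R_1,R_2\}$, and $|\mu'|=1$ unless $x(t_1)$ is real.

\smallskip
\emph{Step 3: the contradiction.}
The jumps of $L$ over a period add up to zero, so $\epsilon_1\mu'=O(\epsilon_2)$. Hence $x(t_1)$ is real. The jumps of $H$ also add up to zero, which gives
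\begin{equation}\label{eq-balance}
\epsilon_0\gamma_0'(r(t_0))\,v_0+\epsilon_1\mu\,v_1=O(\epsilon_2).
\end{equation}
Here $v_l=\dot r^*(s+t_l)+O(\eta)$ is the average of the two one-sided radial velocities at $t_l$.

If $\operatorname{dist}(s,\frac12\Z)\ge1/16$, the first term in \eqref{eq-balance} has modulus at least a fixed multiple of $\epsilon_0$, which is impossible. So, modulo $1$, we have $s=s_0+s'$ with $s_0\in\{0,1/2\}$ and $|s'|<1/16$. Put $(\varsigma,R)=(1,R_1)$ if $s_0=0$, and $(\varsigma,R)=(-1,R_2)$ if $s_0=1/2$.

Assume that $r(t_1)\ne R$. Then $\mu=\varsigma\operatorname{sgn}(r(t_1)-R)$, while $\varsigma v_1$ is bounded below by a positive constant. The second term in \eqref{eq-balance} thus has the sign of $r(t_1)-R$, and modulus at least a fixed multiple of $\epsilon_1$. The first term vanishes unless $|s'|\ge1/64$. In that case, for small $\eta$, both $v_0$ and $r(t_1)-R$ have the sign of $\varsigma s'$. So the two terms cannot cancel, and \eqref{eq-balance} fails.

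Therefore $r(t_1)=R$ and $s'=O(\eta)$. It follows that, for some $j$, we have $x(t_1)=q_j$ and $x$ is $O(\eta)$-close to $x_j$. In particular there is no jump at $t_0$, the point $y=x(t_2)$ lies in $K_j$, and $x$ consists of the two arcs of Step~1. The jump condition at $t_2$ reads $-\nabla S_j(y)=\nabla g_2(y)$. This contradicts \eqref{eq-g2}, and so (i) implies (iii). \qed

\subsection{Radial perturbations}

\begin{lemma}\label{lem-cone}
Suppose that the image under $F$ of some neighbourhood of $c^*$ misses a nonempty open cone. Then there are $\eta>0$ and a smooth $U=U(|x|)$ such that, for small $\varepsilon>0$, system \eqref{eq-main} has no $\tau$-periodic solution $\eta$-close to $\M$.
\end{lemma}

\begin{proof}
Take $U\in C_c^\infty(r_-(c^*),r_+(c^*))$, and let $F_\varepsilon=(T_\varepsilon-T^*,\Theta_\varepsilon-\Theta^*)$ be formed with the time-maps of $V+\varepsilon U$. By \eqref{eq-TTheta},
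\begin{equation}\label{eq-variation}
\partial_\varepsilon F_\varepsilon(c)\big|_{\varepsilon=0}=-\frac1{\sqrt2}\int_{r_-}^{r_+}\frac{U(r)}{(H-W)^{3/2}}\Bigl(1,\frac L{r^2}\Bigr)dr.
\end{equation}
We can choose $U$ so that, at $c^*$, this vector equals $-z$ with $z$ in the cone. Then $F_\varepsilon(c)=F(c)-\varepsilon(z+o(1))$ as $(c,\varepsilon)\to(c^*,0)$. So $F_\varepsilon$ has no zeros in a fixed neighbourhood of $c^*$ for small $\varepsilon>0$. By \eqref{eq-C1}, a $\tau$-periodic solution close to $\M$ would give such a zero.
\end{proof}

Now suppose that $F'(c^*)\ne0$ and that (iii) fails. Then $F'(c^*)$ has rank one. In suitable $C^1$ coordinates centred at $c^*$, and linear coordinates in the target,
\[
F(u,v)=(u,w(u,v)),\qquad\nabla w(0,0)=0.
\]
If $w(0,\cdot)$ took both signs in every neighbourhood of $0$, there would be thin rectangles of degree $\pm1$ arbitrarily near $c^*$. So we may assume that $w(0,v)\ge0$ for small $v$. Then $w(u,v)\ge-|u|$ near the origin, and Lemma~\ref{lem-cone} applies. This completes the proof of Theorem~\ref{th-main}. \qed

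\section{Some examples}\label{sec-4}

\subsection{Degenerate tori}

Both alternatives of Theorem~\ref{th-main} occur with $\D(c^*)=0$. Take a torus $c^*$ of the Kepler potential, for which $\Theta\equiv2\pi$ and $T=T(H)$ has positive derivative. Fix an integer $N\geq2$. For the potential $1/r+w(r)$, with $w\in C_c^\infty(r_-,r_+)$ small, the level curve of $T$ through $c^*$ is a graph over $L$. Consider the $N$-jet at $L^*$ of the restriction of $\Theta$ to this curve, as a function of $w$.

By \eqref{eq-variation}, the differential of this map at $w=0$ is given, up to an invertible triangular matrix, by the integrals of $w$ against
\[
r^{-2j-2}\bigl(H^*-W(r;L^*)\bigr)^{-j-3/2},\qquad j=0,\dots,N.
\]
These functions are linearly independent, since $r^2(H^*-W)$ is not constant. The differential is therefore onto. Hence, for every small $\mu\ne0$, there is $w$ such that along the curve
\[
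\Theta=2\pi+\mu(L-L^*)^N+O(|L-L^*|^{N+1}).
\]
The torus $c^*$ is then filled by periodic solutions and is degenerate. It persists if and only if $N$ is odd.

\subsection{A perturbation with exactly three solutions}

\begin{proposition}
Let $V\in C^\infty$ and $\D(c^*)\ne0$. There are $\eta>0$ and smooth admissible potentials $U$, arbitrarily small in $C^\infty$, for which \eqref{eq-U} has exactly three $\tau$-periodic solutions $\eta$-close to $\M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-degree}, $\M$ is a non-degenerate critical manifold of the action. Let $U$ vary in a bounded subset of a finite-dimensional space of smooth potentials. By the Lyapunov--Schmidt reduction \cite{ACE}, for small $\varepsilon\ne0$ the solutions of \eqref{eq-main} near $\M$ correspond bijectively to the critical points of a function $\Gamma_{\varepsilon,U}$ on $\M$. This function is smooth in all its arguments, and $\Gamma_{0,U}(x)=\int_0^\tau U(t,x(t))\,dt$.

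The torus $\M$ is the quotient of $\T$ by the subgroup generated by $(T^*,-\Theta^*)$. Let $e^{i(\varpi s+l\phi)}$ be one of its characters, and take $U=u(r)e^{i(l\vartheta-\varpi t)}$. Then $\Gamma_{0,U}$ is a multiple of this character, and the multiple is nonzero if $u\ge0$ is concentrated near $r_-$. So every real trigonometric polynomial on $\M$ equals $\Gamma_{0,U}$ for some real $U$.

In angular coordinates on $\M$, take $\Gamma_{0,U}=\sin\theta_1+\sin\theta_2-\sin(\theta_1+\theta_2)$. Its critical points are the non-degenerate points $\pm(2\pi/3,2\pi/3)$ and the origin, where its leading term is $\frac12\theta_1\theta_2(\theta_1+\theta_2)$. By the implicit function theorem we can correct $U$ by $O(\varepsilon)$ so that the first and second derivatives of $\Gamma_{\varepsilon,U}$ vanish at the origin. The gradient of the cubic vanishes only at the origin. Hence $\Gamma_{\varepsilon,U}$ has exactly three critical points for small $\varepsilon$.
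\end{proof}

\section{An application to analytic potentials}\label{sec-5}

We first study tori near a circular orbit, where smoothness of $V$ is enough. We then prove Theorem~\ref{th-intro2}.

\subsection{Tori near a circular orbit}

\begin{proposition}\label{prop-local}
Let $V\in C^\infty$, and let $r_0$ be a non-degenerate minimum point of $W(\cdot;L_0)$, with $L_0>0$. If $\D$ vanishes on all tori near the corresponding circular orbit, then $V$ coincides near $r_0$ with an exceptional potential.
\end{proposition}

\begin{proof}
We parametrize the circular orbits by their radius $r$ near $r_0$. Their angular frequency $\Omega$, radial frequency $\omega$ and angular momentum are given by
\[
\Omega^2=-V'/r,\qquad\omega^2=3\Omega^2-V'',\qquad L=r^2\Omega.
\]
Write $D=r\,d/dr$, and put
\[
p=\frac23\,\frac{D\omega}{\omega},\qquad m=2\,\frac{D\Omega}{\Omega}.
\]
Then $\omega^2=(m+4)\Omega^2$, and consequently
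\begin{equation}\label{eq-m}
Dm=(m+4)(3p-m),\qquad D(L^2)=r^4\omega^2,\qquad\frac{d}{dL}=\frac{2\Omega}{\omega^2r^2}\,D.
\end{equation}

\smallskip
\emph{Step 1: the normal form.}
Let $w_k=r^{k-2}W^{(k)}(r;L)/\omega^2$ along the circular orbits. Differentiating and using \eqref{eq-m}, we find
\begin{equation}\label{eq-rec}
w_2=1,\qquad w_{k+1}=Dw_k+(3p+2-k)w_k-\tfrac12(-1)^k(k+1)!.
\end{equation}
Let $E(L)$ be the energy of the circular orbit, so that $dE/dL=\Omega$, and let $h=(H-E)/(\omega r)^2$. Changing variables in \eqref{eq-TTheta} so that the well becomes exactly quadratic, and using Lagrange's inversion formula, we obtain
\[
\frac{\omega T}{2\pi}=1+c_1h+\frac32c_2h^2+O(h^3),
\]
where $c_j$ is the coefficient of $y^{2j}$ in
\[
\Bigl(1+\frac{w_3}{3}y+\frac{w_4}{12}y^2+\frac{w_5}{60}y^3+\frac{w_6}{360}y^4\Bigr)^{-j-1/2}.
\]
The energy is a smooth function of $J=\mathcal A/2\pi\ge0$ and $L$, say
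\[
\mathcal K(J,L)=E+\omega J+\tfrac12b_2J^2+\tfrac16b_3J^3+O(J^4).
\]
Since $\partial_HJ=T/2\pi$, we have $r^2b_2=-c_1$ and $\omega r^4b_3=3(c_1^2-c_2)$. Explicitly,
\begin{align}
24\,r^2b_2&=3w_4-5w_3^2,\label{eq-b2}\\
1152\,\omega r^4b_3&=24w_6-168w_3w_5-51w_4^2+450w_3^2w_4-235w_3^4.\label{eq-b3}
\end{align}

\smallskip
\emph{Step 2: two equations.}
As $\nabla\mathcal K=(2\pi/T,\Theta/T)$, the hypothesis gives $\det\nabla^2\mathcal K=0$. With primes now denoting $d/dL$, the terms of order $0$ and $1$ in $J$ give
\[
b_2\Omega'=\omega'^2,\qquad b_3\Omega'+b_2\omega''=2\omega'b_2'.
\]
We work on an interval where $p\neq0$. There $\omega'\neq0$, so $\Omega'\ne0$ and $m\neq0$. Put $q=12p/m$. By \eqref{eq-m}, the two equations become
\begin{equation}\label{eq-two}
b_2=\frac{\omega'^2}{\Omega'}=\frac{3pq}{4r^2},\qquad
b_3=\Bigl(\frac{\omega'^3}{\Omega'^2}\Bigr)'=\frac{2\Omega}{\omega^2r^2}\,D\Bigl(\frac{3pq^2\omega}{16\,\Omega r^2}\Bigr).
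\end{equation}
By \eqref{eq-rec}, $w_3=3(p-1)$ and $w_4=3Dp+9p^2-12p+15$. Hence \eqref{eq-b2}, the first equation in \eqref{eq-two}, and \eqref{eq-m} yield
\begin{equation}\label{eq-system}
Dp=2p(p+q-3),\qquad Dq=q^2-pq-2q+12p.
\end{equation}
The recursion \eqref{eq-rec} now gives
\begin{align*}
w_4&=15(p-1)^2+6pq,\\
w_5&=105p^3-288p^2+285p-90+6pq\,(14p+3q-20),\\
w_6&=945p^4-3213p^3+4305p^2-2835p+630\\
&\quad+6pq\,(189p^2+79pq+12q^2-438p-99q+315).
\end{align*}
Substituting in \eqref{eq-b3}, we get
\[
32\,\omega r^4b_3=p\,(48q^3-144q^2+13pq^2+264pq-112p).
\]
On the other hand, the second equation in \eqref{eq-two}, with \eqref{eq-system} and $mq=12p$, gives
\[
32\,\omega r^4b_3=12pq^2\bigl(4q-12+\tfrac32p+\tfrac32m\bigr)=p\,(48q^3-144q^2+18pq^2+216pq).
\]
Subtracting the two expressions,
\[
p^2(q-4)(5q-28)=0.
\]

\smallskip
\emph{Step 3: conclusion.}
On our interval $q$ is therefore constant, equal to $4$ or $28/5$. The second equation in \eqref{eq-system} shows that $p=q(2-q)/(12-q)$ is constant as well, and then the first gives $p=3-q$. These two relations are incompatible for $q=28/5$. So $q=4$, $p=-1$ and $m=-3$.

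Thus the continuous function $p$ takes only the values $0$ and $-1$, and it is constant near $r_0$. If $p=-1$, then $\Omega^2=\kappa r^{-3}$ and $V=\kappa/r+\text{const}$. If $p=0$, then $-V''-3V'/r=\omega^2$ is constant, and $V=-\omega^2r^2/8+\lambda/r^2+\text{const}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-intro2}}

For the Kepler potential, $\Theta\equiv2\pi$. For $V=-\kappa r^2+\lambda/r^2$, the function $r^2$ solves $\frac{d^2}{dt^2}r^2=4H-8\kappa r^2$, so $T$ is constant. In both cases $\D\equiv0$ and the image of $F$ lies in a line. Lemma~\ref{lem-cone} then proves (a).

For (b), suppose that $\D$ vanishes on an open set of tori. We show that $V$ is exceptional. Choose $(H_0,L_0)$ in this set such that $L_0^2$ is a regular value of $r\mapsto-r^3V'(r)$. The critical points of $W(\cdot;L_0)$ are then non-degenerate.

If there is only one critical point in $(r_-,r_+)$, we lower the energy to the minimum of $W$, keeping $L$ near $L_0$. By analyticity, $\D$ vanishes on all the tori obtained in this way. Proposition~\ref{prop-local} and analytic continuation show that $V$ is exceptional.

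Suppose instead that there are several. Let $I$ be the closed interval between the first and the last local minimum point in $(r_-,r_+)$, and put $H_s(L)=\max_{r\in I}W(r;L)$. The function $H_s$ is strictly convex, because each $W(r;\cdot)$ is. For a small compact interval $[L_1,L_2]$ around $L_0$, the region
\[
Q=\{(H,L)\colon L_1\le L\le L_2,\ H_s(L)<H\le H_0\}
\]
parametrizes a family of tori on which $\D=0$, again by analyticity. The value $H_s(L)$ is attained at a non-degenerate local maximum of $W$. By Fatou's lemma, $T\to+\infty$ along the lower boundary of $Q$.

Near a point where $\nabla T\ne0$, the identity $\D=0$ gives $\Theta=\theta(T)$ for some function $\theta$. By \eqref{eq-area},
\[
\partial_LT=-\partial_H\Theta=-\theta'(T)\,\partial_HT.
\]
So $\nabla T$ has constant direction along each regular level curve of $T$, and these curves are straight. Let $N$ be a large regular value of $T$. The set $\{T=N\}$ meets $Q$, and it stays away from the upper and lower boundaries. It therefore contains a segment joining the sides $L=L_1$ and $L=L_2$. As $N\to+\infty$ these segments converge uniformly to the graph of $H_s$, since $T$ is bounded on compact subsets of $Q$. This contradicts strict convexity, so this case cannot occur.

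Consequently, if $V$ is not exceptional, the zeros of the analytic function $\D$ form a closed, nowhere dense null set. On the complement, $(T,\Theta)$ is a local diffeomorphism. Hence the tori with $\D\neq0$, $T\in\tau\mathbb Q$ and $\Theta\in2\pi\mathbb Q$ are dense. Each of them is filled by $\ell\tau$-periodic solutions for some $\ell$, and Theorem~\ref{th-main} applies with period $\ell\tau$. \qed

\appendix
\section{Some auxiliary results on critical points}\label{app}

\subsection{Blocks}\label{app-blocks}

Let $f$ be a $C^2$ function on an open subset of a Hilbert space. Assume that its critical set $C$ is compact, that $f(C)$ is a null set, and that $\|\nabla f\|$ is bounded away from zero outside every neighbourhood of $C$.

Given a neighbourhood $N$ of $C$, choose a smooth function $\rho$ with values in $[0,1]$ and bounded gradient. We take $\rho=0$ near $C$, and $\rho=1$ outside a closed bounded subset of $N$. Choose $\nu>0$ with $\nu\|\nabla\rho\|\le\frac12\|\nabla f\|$. Then $f$ and $f+\nu\rho$ have the same critical points, and both have positive derivative along $\nabla f$ outside $C$.

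Cover $f(C)$ by finitely many intervals $(a,b)$ of length less than $\nu$, with disjoint closures. The associated \emph{blocks} are
\[
B=\{f\ge a,\ f+\nu\rho\le b\},\qquad B^\circ=\{f>a,\ f+\nu\rho<b\}.
\]
The sets $B$ are closed, bounded and disjoint. They are contained in $N$, because $\rho<1$ on them. The open sets $B^\circ$ cover $C$.

\subsection{Removing critical points in the plane}

\begin{proposition}\label{prop-remove}
Let $S$ be of class $C^2$ near a closed disc $K\subset\R^2$. Assume that $\deg(\nabla S,G,0)=0$ for every open set $G\subset K$ with $\nabla S\neq0$ on $\partial G$. Then there are functions $g\in C^1(\R^2)$, supported in the concentric disc of twice the radius and arbitrarily small in $C^1$, such that $S+g$ has no critical points in $K$.
\end{proposition}

\begin{proof}
After a modification away from $K$, we may assume that $S\in C^2(\R^2)$ and $S(y)=|y|^2$ for large $|y|$. The critical set $C$ is compact, and $S(C)$ is a null set by Sard's theorem. We shall construct:
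\begin{itemize}
\item[(1)] a function $S_0$, arbitrarily $C^1$-close to $S$, such that $\langle\nabla S_0,\nabla S\rangle\ge0$ everywhere and $\nabla S_0=0$ on an open neighbourhood $N$ of $C$;
\item[(2)] a $C^1$ function $S_1$, equal to $S$ outside a compact subset of $N$, with no critical points in $K$.
\end{itemize}
For $\kappa>0$, the gradient of $S_0+\kappa S_1$ equals $\kappa\nabla S_1$ in $N$, and has positive scalar product with $\nabla S$ outside $N$. So it does not vanish in $K$. It then suffices to take $\kappa$ small and to multiply $S_0-S+\kappa S_1$ by a fixed cutoff function.

\smallskip
\emph{Construction of $S_0$.}
Fix $\sigma>0$ with $\sigma\|\nabla^2S\|_\infty\le1/4$. Given $\mu>0$, choose a smooth $\theta\colon\R\to[0,\mu]$ with $0\le\theta'\le1$ and $\theta'=1$ near $S(C)$. Put
\[
S_0=S-\frac12\int_{-1}^1\theta\bigl(S+t\sigma|\nabla S|^2\bigr)\,dt.
\]
Then $|S_0-S|\le\mu$ and
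\[
\nabla S_0=\frac12\int_{-1}^1\Bigl(1-\theta'\bigl(S+t\sigma|\nabla S|^2\bigr)\Bigr)(\mathrm{Id}+2t\sigma\nabla^2S)\nabla S\,dt.
\]
This vanishes near $C$ and has nonnegative scalar product with $\nabla S$. Finally,
\[
|\nabla S_0-\nabla S|\le\frac32|\nabla S|\min\Bigl\{1,\frac{\mu}{2\sigma|\nabla S|^2}\Bigr\}\le\frac32\sqrt{\frac{\mu}{2\sigma}},
\]
which proves (1).

\smallskip
\emph{Construction of $S_1$.}
Take blocks for $S$ inside $N$. Only finitely many connected components $P$ of the sets $B^\circ$ meet $C$, and each $C\cap P$ is compact. We modify $S$ on a compact subset of each such $P$.

Suppose first that $P\not\subset K$. Adding a small generic linear function, cut off away from $C\cap P$, leaves finitely many critical points in $P$. Composing with a diffeomorphism compactly supported in $P$, we move them into $P\setminus K$.

Suppose now that $P\subset K$. We claim that $P$ is simply connected. Let $\Gamma\subset P$ be a Jordan curve. If $S$ took a value smaller than $\min_\Gamma S$ inside $\Gamma$, some regular level set of $S$ would contain a Jordan curve inside $\Gamma$. The field $\nabla S$ would be transverse to that curve, and so would have degree $1$ in its interior, contrary to the hypothesis. For the same reason, $S+\nu\rho$ does not exceed $\max_\Gamma(S+\nu\rho)$ inside $\Gamma$. So the inside of $\Gamma$ lies in $B^\circ$, hence in $P$, and the claim follows.

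Choose a smoothly embedded closed disc $\Delta\subset P$ containing $C\cap P$ in its interior. The degree of $\nabla S$ in $\Delta$ is zero. Hence there is a $C^1$ vector field $Z$, equal to $\nabla S$ outside $\Delta$, with no zeros in $\overline P$.

An orbit of $Z$ through a point of $\partial P$ leaves $B$ at once: backward if $S=a$ there, and forward if $S+\nu\rho=b$. A closed orbit in $\overline P$ would therefore lie in $P$, and it would enclose a zero of $Z$ in $P$, which is impossible. By the Poincar\'e--Bendixson theorem, every orbit in $P$ is then a finite arc. It enters $P$ transversally at a point where $S=a$, and exits transversally at a point where $S+\nu\rho=b$ and $S>a$.

The flow thus gives $C^1$ coordinates $(z,t)$ on $P$. Here $z$ ranges over an open subset $\Sigma$ of the curve $\{S=a\}$, and $0<t<t(z)$. Let $\Sigma_0\subset\Sigma$ be the compact set of those $z$ whose arc meets $\Delta$. On the other arcs, $\partial_tS>0$.

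For $z_0\in\Sigma_0$, the function $S(z_0,\cdot)$ has positive derivative near both ends, and its final value exceeds its initial value. So there is $\psi\in C^1_c(0,t(z_0))$ such that $\partial_t(S+\psi)>0$ on the closed arc through $z_0$, and hence on all nearby arcs. Cover $\Sigma_0$ by finitely many such neighbourhoods, with corresponding functions $\psi_j$. Take subordinate cutoffs $\chi_j\ge0$ with $\sum_j\chi_j\le1$ and with equality on $\Sigma_0$. The function
\[
S_1=S+\sum_j\chi_j(z)\psi_j(t)
\]
equals $S$ outside a compact subset of $P$, and $\partial_tS_1>0$ in $P$. This proves (2).
\end{proof}

\end{document}
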